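\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\TPP}{\textnormal{TPP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Lasso Trade-off Holds in Every Regression Model,\\ and Changing the Loss Does Not Help}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
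Su, Bogdan and Cand\`es proved that in a linear model with independent Gaussian features and linear sparsity, the false discovery proportion of the Lasso stays above an explicit function $q^\star$ of its power. We show that neither the linear model nor the squared loss is responsible. The same sharp curve bounds the entire Lasso path when the response depends on the relevant features in an arbitrary way, with no index structure, smoothness or moments. It also bounds $\ell_1$-penalized logistic, Poisson, Huber and quantile regression, the $\ell_1$ support vector machine, and every other convex loss that is bounded below and does not sit on a kink at a fixed coefficient vector. For general losses the bound holds simultaneously over a doubly exponential range of scales, and an example shows that some restriction on the range is necessary. The proof couples the design to a Gaussian matrix independent of a discretized response, and uses a Kac--Rice bound for approximate solutions of monotone systems.
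\end{abstract}

\section{Introduction}

The $\ell_1$ penalty of the Lasso \cite{lasso} is now attached to many losses: logistic for binary outcomes, Poisson for counts, Huber or quantile for heavy tails. Given observations $(x_i,y_i)$, $i\le n$, with $x_i\in\R^p$, one solves
\begin{equation}\label{eq:est}
\min_{b\in\R^p}\ \sum_{i=1}^n\ell(y_i,x_i^\top b)+\lambda\|b\|_1
\end{equation}
and reports the variables with $b_j\ne0$. The choice $\ell(y,t)=\frac12(y-t)^2$ gives the Lasso. Usually nobody believes that the model behind the loss is exactly true.

Su, Bogdan and Cand\`es \cite{SBC} found a sharp limit on how well the Lasso can select. Suppose that the features are independent Gaussians, that a constant fraction of them matter, and that the response follows a linear model with Gaussian noise. Then for all $\lambda$ above a fixed $\lambda_0>0$, the false discovery proportion (FDP) is asymptotically at least $q^\star$ of the true positive proportion (TPP), however strong the signals are. They also remarked, without proof, that other $\ell_1$ methods such as penalized logistic regression have the same defect.

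This leaves room for hope. A nonlinear response might separate the relevant variables better. A loss tailored to the noise estimates the coefficients more accurately, so it might also select them better. Moreover, the curve $q^\star$ was derived from state evolution equations, and these change with the model and the loss.

The main contribution of this paper is that the curve does not change. We allow any conditional law of the response given the relevant features, and essentially any convex loss, even one designed with knowledge of that law. The pair $(\TPP,\FDP)$ still lies above $q^\star$. Thus the Lasso in a noiseless linear model is the best case for the whole family \eqref{eq:est}.

\section{The Trade-off Diagram Without a Model}

\subsection{Linear sparsity and the working model}

The pairs $(x_i,y_i)$ are i.i.d., and the matrix $X\in\R^{n\times p}$ with rows $x_i$ has independent $\mathcal N(0,1/n)$ entries. A set $S$ of $k$ variables is relevant. As in \cite{SBC}, we think of $n/p\to\delta\in(0,\infty)$ and $k/p\to\epsilon\in(0,1)$.

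\paragraph{Responses.} The response takes values in any standard Borel space (in $\R$ for the Lasso). Our only assumption is that
\begin{equation}\label{eq:null}
(x_{i,S},y_i)\ \text{ is independent of }\ x_{i,S^c}.
\end{equation}
For independent features this is the usual model-free meaning of a null variable \cite{CFJL}. In a linear model, $S$ is the support of the coefficient vector. The law of $y_i$ given $x_{i,S}$ may change with $p$ in any way. It may involve interactions of every order, heteroscedastic noise, infinite moments, or no noise at all.

\paragraph{Losses.} The loss is measurable, and each $\ell(y,\cdot):\R\to\R$ is convex and bounded below. It too may change with $p$. We require that
\begin{equation}\label{eq:D}
\text{for each fixed } b\in\R^p,\quad \ell(y_1,\cdot)\text{ is almost surely differentiable at }x_1^\top b.
\end{equation}
This holds for every differentiable loss and for the hinge loss. It holds for the quantile losses when $y_1$ has a continuous conditional law.

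\paragraph{Solutions.} A vector $b$ minimizes \eqref{eq:est} if and only if there is $r\in\R^n$ with
\begin{equation}\label{eq:kkt}
r_i\in-\partial\ell(y_i,x_i^\top b)\ \text{ for all } i,\qquad X^\top r\in\lambda\,\partial\|b\|_1 .
\end{equation}
We call such a pair $(b,r)$ a \emph{solution} at $\lambda$. For the Lasso, $r$ is the residual. Uniqueness is not assumed.

\subsection{Main result}

For a solution, let $V=\#\{j\notin S:b_j\ne0\}$ and $T=\#\{j\in S:b_j\neq0\}$, and put
\[
\FDP=\frac{V}{(V+T)\vee1},\qquad \TPP=\frac Tk.
\]
The function $q^\star=q^\star(\cdot\,;\delta,\epsilon)$ is that of \cite{SBC} and is recalled in Section~\ref{sec:curve}. We are interested in the inequality
\begin{equation}\label{eq:main}
\FDP\ \ge\ q^\star(\TPP)-\eta .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,\infty)$, $\epsilon\in(0,1)$ and $\eta>0$. There is $c=c(\delta,\epsilon,\eta)>0$ such that, whenever $p\ge1/c$ and $|n/p-\delta|+|k/p-\epsilon|\le c$, the following hold for every model and loss as above.
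\begin{enumerate}
\item[(a)] For the {\bf Lasso}, with probability at least $1-e^{-cp}$, inequality \eqref{eq:main} holds for all solutions at {\bf all} $\lambda>0$.
\item[(b)] For {\bf any loss} and any $0<a_1<a_2$, with probability at least $1-(1+\log(a_2/a_1))e^{-cp}$, inequality \eqref{eq:main} holds for all solutions, at all $\lambda>0$, that obey $a_1\le\|r\|\le a_2$.
\item[(c)] For any differentiable loss and any {\bf prescribed} $\lambda>0$, with probability at least $1-e^{-cp}$, inequality \eqref{eq:main} holds for all solutions at $\lambda$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are simultaneous in $\lambda$, so they cover every data-driven choice of it. The window in (b) may be as wide as $\exp(-e^{cp/2})\le\|r\|\le\exp(e^{cp/2})$. For example, suppose the loss is $1$-Lipschitz, as the logistic, hinge and quantile losses are. Every solution with $b\neq0$ then has $\lambda/\|X\|\le\|r\|\le\sqrt n$. So with probability tending to one, \eqref{eq:main} holds for all $\lambda\ge\exp(-e^{cp/2})$.

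Conditioning on the regression coefficients in (a) recovers parts (a)--(c) of \cite[Theorem 2.1]{SBC}.

\subsection{The boundary curve $q^\star$}\label{sec:curve}

Let $W$ be standard normal, with density $\phi$ and distribution function $\Phi$. Write $[x]_a=\max\{-a,\min\{x,a\}\}$, applied entrywise to vectors. The selection probability and the risk of soft thresholding are
\[
\pi(\mu,t)=\P(|\mu+W|>t),\qquad R(\mu,t)=\E\big(W-[\mu+W]_t\big)^2 .
\]
Put $\pi_0(t)=\pi(0,t)=2\Phi(-t)$, $R_0(t)=R(0,t)=2(1+t^2)\Phi(-t)-2t\phi(t)$, and
\[
B(t)=\frac{1+t^2-R_0(t)}{1-\pi_0(t)}=2+t^2-\E\big[W^2\,\big|\,|W|\le t\big],\qquad B(0)=2 .
\]
After rearrangement, the definition in \cite{SBC} reads as follows. Let $t^\star(u)$ be the largest root of
\begin{equation}\label{eq:root}
R_0(t)+\epsilon B(t)\big(u-\pi_0(t)\big)=\delta .
\end{equation}
Then
\[
q^\star(u)=\frac{(1-\epsilon)\pi_0(t^\star(u))}{(1-\epsilon)\pi_0(t^\star(u))+\epsilon u},\qquad q^\star(0)=0 .
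\]
For $\delta<1$, the Donoho--Tanner sparsity $\epsilon^\star$ is the largest $x$ such that $(1-x)R_0(t)+x(1+t^2)\le\delta$ for some $t\ge0$. The domain of $q^\star$ is $[0,u^\star]$, where
\[
u^\star=1-\frac{(1-\delta)(\epsilon-\epsilon^\star)}{\epsilon(1-\epsilon^\star)}\quad\text{if $\delta<1$ and $\epsilon>\epsilon^\star$},\qquad u^\star=1\quad\text{otherwise}.
\]
We use from \cite[Section 2.3 and Appendix C]{SBC} that $q^\star$ is continuous and increasing there, with $0<q^\star(u)\le1-\epsilon$ for $u>0$. For $u>u^\star$ we set $q^\star(u)=q^\star(u^\star)$. This convention is harmless, because the proof of (a) and (b) also gives $\TPP\le u^\star+\eta$.

\subsection{Sharpness}

The curve cannot be raised, since the Lasso approaches each of its points in suitable linear models \cite[Theorem 2.1(d)]{SBC}.

Condition \eqref{eq:D} cannot be dropped. Take $\delta>1$, $y=X\beta$ and $\ell(y,t)=|y-t|$. For $\lambda<\sigma_{\min}(X)/\sqrt p$ and $b\ne\beta$ we have $\|X(b-\beta)\|_1>\lambda\|b-\beta\|_1$. So the minimizer is exactly $\beta$.

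The most natural strengthening of the theorem would be part (a) for every loss. It is false, even for a loss whose curvature is everywhere comparable to that of the squared loss.

\begin{proposition}\label{prop:counter}
There is $\delta_0$ such that for all $\delta\ge\delta_0$ and $\epsilon\in(0,1)$, there are a model and a differentiable loss with the following properties. All slopes of $\partial_t\ell(y,\cdot)$ lie in $[0.4,1.6]$. With probability tending to one, the solution at some $\lambda>0$ has $\TPP=1$ and $\FDP=0$.
\end{proposition}

The loss in this example reweights the observations afresh at each of infinitely many scales. Each scale offers an exponentially small chance of success, which is the effect that the factor $\log(a_2/a_1)$ in part (b) accounts for.

\subsection{Technical novelties and comparisons with other works}

Within the linear model, Wang, Yang, Bu and Su \cite{WYBS} determined the whole region that the Lasso can attain. The fixed-$\lambda$ theory of \cite{BM12}, on which \cite{SBC} rests, has been made nonasymptotic and uniform on compact sets of $\lambda$ \cite{MM}. It has also been extended to correlated \cite{CMW} and non-Gaussian \cite{HS} designs. These works concern the squared loss in a linear model when they treat the Lasso.

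For other losses, precise asymptotics are known in linear, logistic, single-index and multi-index models \cite{TAH,SAH,Bellec,AMS}. The closest work on our question is that of Zhou and Claeskens \cite{ZC}, who describe the trade-off between false and true discoveries for regularized logistic regression in the logistic model. Zhang, Louart, Tiomoko and Liao \cite{ZLTL} go beyond index models and Gaussian features. They assume a Poincar\'e inequality for the law of $(x,y)$, a smooth Lipschitz loss and $\lambda$ in a compact interval, and they describe means, prediction variances and test scores rather than the selected set. We know of no earlier bound on the trade-off that is valid across models or across losses.

Three difficulties arise in our setting. First, the response may depend on all of $x_S$, so conditioning on a few directions does not make the design independent of it. We show that this is nevertheless true up to a small error in operator norm, once the response is discretized. The coupling uses the Langevin flow, in the spirit of \cite{OV}. Choosing directions from a Fisher information matrix is an idea from \cite{Zahm}, and Eldan's decompositions \cite{Eldan} are related.

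Second, nothing fixes the location or the scale of $b$. We find a deterministic center, and a single discretization that works at every distance from it.

Third, these reductions produce only approximate solutions of \eqref{eq:kkt}, and the support of $b$ is not continuous. We handle this by a Kac--Rice computation in the coordinates of Minty \cite{Minty}. The Kac--Rice method was brought to empirical risk minimization with smooth losses in \cite{MBB,AMS}. Our version uses monotonicity in place of smoothness and applies to approximate solutions.

\section{Why Doesn't a Better Loss Help?}

\subsection{A Gaussian sequence description}

Theorem~\ref{thm:main} is deduced from the following description of the discoveries.

\begin{theorem}\label{thm:seq}
Parts (a) and (b) of Theorem~\ref{thm:main} remain true when \eqref{eq:main} is replaced by the following conclusion. If $V+T\ge\eta p$, then there are $\alpha>0$ with $|\alpha-\lambda\sqrt n/\|r\||\le\eta$, and $\mu\in\R^p$ vanishing off $S$, such that
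\begin{equation}\label{eq:seq}
\big|V-(p-k)\pi_0(\alpha)\big|\le\eta p,\qquad
\Big|T-\sum_{j\in S}\pi(\mu_j,\alpha)\Big|\le\eta p,\qquad
\sum_{j=1}^pR(\mu_j,\alpha)\le n+\eta p .
\end{equation}
\end{theorem}

Since $\pi(\mu,\alpha)\ge\pi_0(\alpha)$, it also follows that $\FDP\le1-\epsilon+o(1)$ once a positive fraction of the variables is selected. Together with $V+T\le n$, this gives all the constraints that define the complete Lasso diagram of \cite{WYBS}.

\subsection{Some heuristic explanation}

This subsection is informal and is not used in the proofs. Scale the problem so that $\|r\|=\sqrt n$. If $r$ were independent of the design, then $X^\top r$ would be a standard Gaussian vector $w$. The optimality conditions force it to be $[\mu+w]_\alpha$ instead. Here $\mu$ records the dependence of the response on the features, and the clipped coordinates are the selected ones.

The correction $w-[\mu+w]_\alpha$ must be produced by aligning $r$ with the design. In an $n$-dimensional space, a vector of length $\sqrt n$ can produce a correction of length at most $\sqrt n$. This budget is the last inequality in \eqref{eq:seq}. The model and the loss decide $\mu$ and $\alpha$, but they cannot enlarge the budget. The state evolution of \cite{SBC} shows that the noiseless Lasso already spends all of it.

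\section{Discussion}

The trade-off found in \cite{SBC} is a property of the $\ell_1$ penalty and the Gaussian design alone. To cross the curve in a nondegenerate problem, one has to change something other than the loss, for instance by thresholding the fitted coefficients or by changing the penalty.

Our results stop short in several ways. They require independent Gaussian features and a loss that is a sum over observations. They do not cover an unpenalized intercept, the Cox partial likelihood or the Dantzig selector. We have not tracked the dependence of $c$ on $\eta$, and the proof gives a poor one. Finally, $q^\star$ is the envelope over all models. It would be interesting to find the best curve within a given class, such as binary responses.

\appendix

\section{Road Map to the Proofs}\label{app:road}

The proof of Theorem~\ref{thm:seq} has three steps.
\begin{enumerate}
\item Center $b$ at a deterministic vector, and replace each observation's loss by one that depends only on a label with boundedly many values (Appendix~\ref{app:center}).
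\item Replace $X$, outside a subspace of bounded dimension, by a Gaussian matrix independent of the labels (Appendix~\ref{app:decouple}).
\item Show that every approximate solution of the resulting system is a function of a typical Gaussian vector (Appendix~\ref{app:kr}).
\end{enumerate}
Appendix~\ref{app:seq} combines them, and Appendix~\ref{app:main} deduces Theorem~\ref{thm:main}.

\paragraph{Conventions.} The letter $C$ and the notation $O(\cdot)$ involve constants depending only on $\delta,\epsilon,\eta$. Further constants are chosen in the order
\[
A,\quad\theta_0,\quad K,\quad\zeta,\quad\Lambda,\quad\theta,\quad\sigma,\quad\iota,
\]
each depending on the earlier ones. We take $1/\iota$ to be an integer. An event is \emph{overwhelming} if it fails with probability at most $e^{-c'p}$ for all large $p$. Here $c'>0$ and the threshold on $p$ may depend on these constants, but not on the model or the loss. Probability spaces are completed, so that events quantifying over solutions are measurable.

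We work on the overwhelming event $\|X\|\le K_0:=2+2/\sqrt\delta$. Almost surely, no $n+1$ signed columns of $X$ lie on an affine hyperplane. By \eqref{eq:kkt}, every solution therefore has $V+T\le n$.

We will twice use a counting bound. For $\beta,\iota\in(0,\frac12]$ and large $n$,
\begin{equation}\label{eq:count}
\#\big\{(I,\rho):\ I\subset[n],\ |I|=\lfloor\beta n\rfloor,\ \rho\in(\iota\Z)^I,\ \|\rho\|\le2\sqrt n\big\}\le\big(C/(\beta\iota)\big)^{2\beta n}.
\end{equation}
Indeed, $\|\rho\|_1\le2\sqrt\beta\,n$, and $\Z^m$ has at most $2^m\binom{m+N}{m}$ points of $\ell_1$ norm at most $N$.

\paragraph{Normalization.} Consider a solution with $V+T\ge\eta p$. Dividing $\ell$ and $\lambda$ by $\tau>0$ divides $r$ by $\tau$ and leaves $b$ unchanged.

In case (b), cover $[a_1,a_2]$ by $O\big((1+\log(a_2/a_1))/\iota\big)$ intervals $[\tau\sqrt n,(1+\iota)\tau\sqrt n]$. We fix one of them and rename $\ell/\tau$ as $\ell$. In case (a), we take $\tau=\|y-Xb\|/\sqrt n$ for each solution. There we must treat the losses $\ell=(y-t)^2/(2\tau)$ for all $\tau>0$ at once.

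After this scaling, $\lambda^2\eta p\le\|X^\top r\|^2\le4K_0^2n$, so $\lambda\le A-1$ for a constant $A$. Round $\lambda$ up to $\alpha\in\iota\Z$, and put $s=(\alpha/\lambda)X^\top r$. There are at most $A/\iota$ values of $\alpha$, and we fix one. It remains to study the \emph{normalized triples} $(b,r,s)$, which obey $V+T\in[\eta p,n]$ and
\[
r_i\in-\partial\ell(y_i,x_i^\top b),\qquad s\in\alpha\,\partial\|b\|_1,\qquad\|X^\top r-s\|_\infty\le\iota,\qquad\sqrt n\le\|r\|\le(1+\iota)\sqrt n .
\]

\section{For All Scales Simultaneously}\label{app:center}

We first show that the null variables keep $r$ away from any vector chosen without them.

\begin{lemma}\label{lem:far}
There is $\theta_0=\theta_0(\delta,\epsilon,\eta)\in(0,\frac12)$ with the following property. If $r^0\in\R^n$ is independent of $X_{S^c}$, then overwhelmingly every normalized triple obeys
\[
\#\{i:|r_i-r_i^0|>\theta_0\}>\theta_0n .
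\]
\end{lemma}

\begin{proof}
Fix $\rho$ with $\|\rho\|\ge\sqrt n/2$. The entries of $X_{S^c}^\top\rho$ are i.i.d.\ centered normals of variance at least $1/4$. So for some $c_1=c_1(\delta,\epsilon,A)>0$, with probability at least $1-e^{-c_1n}$, at least $c_1n$ of them exceed $A+2$ in magnitude. As $\|X^\top r\|_\infty\le A+1$, this forces $\|r-\rho\|\ge\sqrt{c_1n}/K_0$ for every normalized triple.

Condition on $r^0$. Consider the vectors $\rho$ that equal $r^0$ outside a set $I$ of size $\lfloor\theta_0n\rfloor$, and whose restriction to $I$ lies in $(\theta_0\Z)^I$ and has norm at most $2\sqrt n$. An $r$ violating the conclusion is within $\theta_0\sqrt n$ of one of them, by rounding toward zero on $I$. That $\rho$ has norm at least $\sqrt n/2$. For small $\theta_0$ we have $\theta_0<\sqrt{c_1}/K_0$, and by \eqref{eq:count} there are at most $e^{c_1n/2}$ such vectors. A union bound finishes the proof.
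\end{proof}

\subsection{A deterministic center}

Write $\ell'$ for the right derivative in $t$. Given $K\geq 1$, define a convex $K$-Lipschitz loss by
\[
\ell^0(y,t)=K(|y-t|-|y|)\ \text{ in case (a)},\qquad \ell^0(y,t)=\int_0^t[\ell'(y,t')]_K\dd t'\ \text{ in case (b)} .
\]
Let $b^0$ minimize $n\E\ell^0(y_1,x_1^\top b)+\alpha\|b\|_1$ over vectors supported on $S$. A minimizer exists. Indeed, $\ell^0(y,t)\ge-\min\{c(y),K|t|\}$ with $c(y)<\infty$, so by dominated convergence the expectation is at least $-o(\|b\|)$ as $\|b\|\to\infty$.

For a finite, integrable convex integrand, the subgradients of the expectation are the expectations of measurable subgradients \cite{RW}. Hence there are i.i.d.\ variables $r_i^0\in-\partial\ell^0(y_i,x_i^\top b^0)$, each a function of $(x_{i,S},y_i)$, such that
\[
s^0:=\E X^\top r^0\in\alpha\,\partial\|b^0\|_1 .
\]
Here the coordinates of $s^0$ outside $S$ vanish by \eqref{eq:null}. Note that in case (a), $b^0$ and $r^0$ do not depend on $\tau$.

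\begin{lemma}\label{lem:center}
There are $K,\zeta>0$, depending only on $\delta,\epsilon,\eta$, such that the following holds for all small $\iota$. If $U\subset\R^S$ is a fixed subspace of bounded dimension, then overwhelmingly every normalized triple obeys
\[
b\neq b^0,\qquad\dist(b-b^0,U)\ge\zeta\|b-b^0\| .
\]
\end{lemma}

\begin{proof}
Put $g=b-b^0$. Note that $I=\{i:|r_i|>K\}$ has at most $4n/K^2$ elements. We first dispose of two special situations.

In case (b), suppose $g=0$. By \eqref{eq:D}, almost surely $[r]_K=r^0$. Then $r=r^0$ outside $I$, which contradicts Lemma~\ref{lem:far} for large $K$.

In case (a), suppose $\|g\|\le K^3\tau\sqrt n$. Put $e=y-Xb^0$, so that $r=(e-Xg)/\tau$. The span $\mathcal L$ of $e$ and $XU$ has bounded dimension and is independent of $X_{S^c}$. Apply Lemma~\ref{lem:far} to each point of a $\frac12\theta_0^{3/2}\sqrt n$-net of the ball of radius $2\sqrt n$ in $\mathcal L$. This gives $\dist(r,\mathcal L)\ge\frac12\theta_0^{3/2}\sqrt n$. Since $\dist(r,\mathcal L)\le K_0\dist(g,U)/\tau$, the conclusion holds whenever $\zeta\le\theta_0^{3/2}/(2K_0K^3)$.

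In the remaining situations put $h=\sqrt n\,g/\|g\|$. We claim that
\begin{equation}\label{eq:mono}
(r_i^0-[r_i]_K)(Xh)_i\ge0\quad\text{whenever }|(Xh)_i|>K^{-2}.
\end{equation}
In case (b) this is the monotonicity of $\partial\ell^0=[\partial\ell]_K$. In case (a), $(Xh)_i>K^{-2}$ implies $(Xg)_i>K\tau$. Then either $e_i>0$ and $r_i^0=K$, or $e_i\le0$ and $[r_i]_K=-K$. The other sign is symmetric.

Suppose that $\dist(h,U)<\zeta\sqrt n$. Then $\|h-u\|\le3\zeta\sqrt n$ for some $u$ in a fixed $\zeta\sqrt n$-net of the sphere of radius $\sqrt n$ in $U$. The net has bounded size, and each $Xu$ is a standard Gaussian vector. So for large $K$, overwhelmingly every $u$ in the net obeys
\[
\#\{i:|(Xu)_i|\le\theta_0/4\}\le\frac{\theta_0n}4,\qquad
\sum_{i:\,(Xu)_i^2>K}(Xu)_i^2\le\frac nK,\qquad
\ip{X^\top r^0-s^0}{u}\le\frac nK .
\]
The last quantity is a sum of i.i.d.\ centered sub-Gaussian variables, because $|r_i^0|\le K$.

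We bound $\Sigma=\ip{r^0-[r]_K}{Xh}$ in two ways. By Lemma~\ref{lem:far}, more than $\theta_0n$ rows have $|r_i-r_i^0|>\theta_0$. Discard those in $I$, those with $|(Xu)_i|\le\theta_0/4$, and those with $|(X(h-u))_i|>\theta_0/8$. For large $K$ and small $\zeta$, at least $\theta_0n/2$ rows remain. By \eqref{eq:mono},
\[
\Sigma\ge\theta_0^3n/16-2n/K .
\]
On the other hand,
\[
\Sigma=\ip{X^\top r^0-s^0}{h}+\ip{s^0-s}{h}+\ip{s-X^\top r}{h}+\ip{r-[r]_K}{Xh}.
\]
The first term is at most $n/K+CK\zeta n$. The second is nonpositive, by monotonicity of $\partial\|\cdot\|_1$. The third is at most $C\iota n$. Since $\|(Xu)_I\|^2\le K|I|+n/K\le5n/K$, the fourth is at most $C(K^{-1/2}+\zeta)n$. Taking $K$ large, and then $\zeta$ and $\iota$ small, contradicts the lower bound.
\end{proof}

\subsection{Discretizing the loss}

A \emph{decreasing curve} is a set $\Gamma\subset\R^2$ that is maximal subject to $(v-v')(r-r')\le0$ for all $(v,r),(v',r')\in\Gamma$. Horizontal lines are examples.

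\begin{lemma}\label{lem:label}
Given $\theta,\iota\in(0,\frac12]$, there is a label $Y_i=Y(x_{i,S},y_i)$ taking at most $M$ values, where $M$ does not depend on $p$, the model or the loss. There is also a family of at most $e^{\theta^2n/20}$ tuples $(\Gamma_1,\dots,\Gamma_n)$ of decreasing curves, determined by $Y_1,\dots,Y_n$, such that the following event is overwhelming. For every normalized triple and every $\nu>0$ with $\|b-b^0\|\le\nu\sqrt n/\zeta$, some tuple in the family contains points $(v_i,r_i')\in\Gamma_i$ with
\[
|v_i-x_i^\top(b-b^0)/\nu|\le\iota,\qquad|r_i'-r_i|\le2\iota\qquad\text{for all } i.
\]
\end{lemma}

\begin{proof}
An integer $L$ and a number $\omega>0$ will be chosen at the end. Let $\cG=\iota\Z\cap[-L,L]$. For an observation $(x,y)$ and a level $a\in\cG$, define the threshold
\[
t_a=\sup\{t:-\ell'(y,x^\top b^0+t)\ge a\}\in[-\infty,\infty].
\]
It is nonincreasing in $a$. If $r\in-\partial\ell(y,x^\top b^0+t)$, then
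\begin{equation}\label{eq:thr}
r>a\ \Rightarrow\ t\le t_a,\qquad r<a\ \Rightarrow\ t\ge t_a .
\end{equation}
In case (a), $t_a=e-\tau a$ with $e=y-x^\top b^0$.

\emph{Labels.} For any random variable, its quantiles partition $[-\infty,\infty]$ into at most $2/\omega+3$ intervals, or cells, each of which is a single point or has probability at most $\omega$. In case (b), the label lists the cell of $t_a$ for each $a\in\cG$. In case (a), the label is the cell of $e$. Overwhelmingly, each cell that is not a point receives at most $2\omega n$ rows. For each label value, fix one representative observation with that label.

\emph{Profiles.} Let $\bar t_a$ be $[t_a/\nu]_L$ rounded down to $\iota\Z$, and call $(\bar t_a)_{a\in\cG}$ the profile of the observation. There are boundedly many profiles. To each we attach the polygonal line through the points $(\bar t_a,a)$, extended by vertical rays to a decreasing curve.

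Suppose that row $i$ has $|r_i|\le L-1$ and that $v=x_i^\top(b-b^0)/\nu$ has $|v|\le L$. Let $a$ be $r_i$ rounded down to $\iota\Z$. Then \eqref{eq:thr} gives $\bar t_{a+\iota}\le v\le\bar t_{a-\iota}+\iota$. So the curve of the row's profile contains a point as required.

If a row and its representative have different profiles, then one of the row's cells is not a point and meets a jump of the rounding. In case (b), this means that the cell of some $t_a$ contains $\nu a'$ for some $a'\in\cG$. In case (a), the cell of $e$ contains $\tau a+\nu a'$ for some $a,a'\in\cG$. Whatever $\nu$ and $\tau$ are, at most $|\cG|^2$ cells are involved.

\emph{The family.} Call a row exceptional if $|r_i|>L-1$, or $|v|>L$, or its profile differs from that of its representative. The fraction of exceptional rows is at most
\begin{equation}\label{eq:exc}
\frac4{(L-1)^2}+\frac{K_0^2}{\zeta^2L^2}+2\omega|\cG|^2 .
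\end{equation}
Choose $\beta$ so that \eqref{eq:count} is at most $e^{\theta^2n/40}$. Then choose $L$, and then $\omega$, so that \eqref{eq:exc} is less than $\beta/2$. Enlarge the exceptional set to have $\lfloor\beta n\rfloor$ rows.

Give each exceptional row the horizontal line at height $r_i$, rounded toward zero to $\iota\Z$. Give every other row the curve of its representative's profile. The tuple is specified by a map from label values to profiles, of which there are boundedly many, and by a pair counted in \eqref{eq:count}.
\end{proof}

\section{Separating the Design from the Labels}\label{app:decouple}

For a subspace $U$, let $P_U$ be the orthogonal projection onto it, and put $P_\perp=I-P_U$.

\begin{lemma}\label{lem:couple}
Let $Y_i=Y(x_{i,S},y_i)$ take at most $M$ values, and let $\iota\in(0,\frac12]$. There is a deterministic subspace $U\subset\R^S$ with $\dim U\le2\iota^{-4}\log M$. On an extended probability space there are $n\times p$ matrices $Z=ZP_U$ and $G$ such that:
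\begin{enumerate}
\item[(i)] $G$ has i.i.d.\ $\mathcal N(0,1/n)$ entries and is independent of $(Z,Y_1,\dots,Y_n)$;
\item[(ii)] overwhelmingly, $\|G\|\le K_0$, $\|Z\|\le1+\iota$ and $\|X-Z-GP_\perp\|\le C\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct each row separately, rescaled so that $x\sim\mathcal N(0,I_p)$. Put $\rho=\sqrt{1-\iota^2}$. Rotating $x$ with an independent Gaussian vector, write $x=\rho x'+\iota\xi$, where $x'$ and $\xi$ are independent standard Gaussians and $Y$ depends on them only through $x$.

\emph{The subspace.} For each label value $l$ of positive probability, $f_l(x')=\P(Y=l\mid x')$ is a Gaussian smoothing of $\P(Y=l\mid x)$. It is therefore positive, smooth and a function of $x'_S$, and
\[
\nabla\log f_l(x')=\frac\rho\iota\,\E[\xi\mid x',Y=l].
\]
The conditional law of $\xi$ here has density at most $1/f_l(x')$ relative to the standard Gaussian. Jensen's inequality applied to $e^{\ip{a}{\xi}}$, with $a$ the conditional mean, gives $\|a\|^2\le2\log(1/f_l(x'))$. Thus $g=\nabla\log f_Y(x')$ obeys
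\begin{equation}\label{eq:score}
\iota^2\|g\|^2\le2\log\frac1{f_Y(x')},\qquad\E e^{\iota^2\|g\|^2/2}\le\E\frac1{f_Y(x')}\le M .
\end{equation}
In particular, $\E gg^\top$ has trace at most $2\iota^{-2}\log M$. Let $U$ be the span of its eigenvectors with eigenvalue above $\iota^2$. Then $U\subset\R^S$ has the stated dimension, and $\|P_\perp(\E gg^\top)P_\perp\|\le\iota^2$.

\emph{The coupling.} Given $Y$ and $P_Ux'$, the density of $P_\perp x'$ on $U^\perp$ is proportional to $f_Y(P_Ux'+w)e^{-\|w\|^2/2}$. This is the invariant law of the Langevin diffusion
\[
\mathrm dw_t=(-w_t+P_\perp g_t)\dd t+\sqrt2\dd\mathcal B_t,\qquad g_t=\nabla\log f_Y(P_Ux'+w_t),
\]
where $\mathcal B$ is a Brownian motion in $U^\perp$ independent of $(Y,P_Ux',w_0)$. The drift is smooth. It grows at most linearly, by \eqref{eq:score} and because $f_l$ is bounded below by a Gaussian function. So the diffusion is well defined.

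Run it from stationarity up to time $t_1=\log(1/\iota)$. Then $(Y,P_Ux',w_{t_1})$ has the law of $(Y,P_Ux',P_\perp x')$. By sampling the path conditionally on this triple, we may assume that $w_{t_1}=P_\perp x'$. Variation of constants gives
\[
P_\perp x'=\iota w_0+\rho\,\bar g+e,\qquad\rho\,\bar g=\sqrt2\int_0^{t_1}e^{t-t_1}\dd\mathcal B_t,\qquad e=\int_0^{t_1}e^{t-t_1}P_\perp g_t\dd t .
\]
Here $w_0$ and $\bar g$ are standard Gaussians in $U^\perp$, and $\bar g$ is independent of $(Y,P_Ux')$. Each $g_t$ has the law of $g$. By Jensen's inequality, $\|\E ee^\top\|\le\iota^2$ and $\E e^{\iota^2\|e\|^2/2}\le M$.

\emph{The matrices.} Let the rows of $\sqrt n\,Z$ be the vectors $P_Ux_i'$. Let those of $\sqrt n\,G$ be the $\bar g_i$ plus fresh standard Gaussians in $U$. This gives (i), and the first two bounds in (ii) are standard.

The matrices $e_ie_i^\top$ are i.i.d., and their Frobenius norms $\|e_i\|^2$ are subexponential with constants depending only on $M$ and $\iota$. Bernstein's inequality in Hilbert space \cite{Pinelis} says that an average of $n$ such vectors is within any fixed distance of its mean with probability $1-2e^{-c'n}$, regardless of dimension. So overwhelmingly $\|n^{-1}\sum_ie_ie_i^\top\|\le2\iota^2$. The matrix with rows $e_i/\sqrt n$ thus has norm at most $2\iota$. Each other term of $X-Z-GP_\perp$ is a matrix with i.i.d.\ Gaussian rows and norm $O(1)$, multiplied by a number of size at most $\iota$.
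\end{proof}

\section{Approximate Solutions of Monotone Systems}\label{app:kr}

In this section $G$ has i.i.d.\ $\mathcal N(0,1/n)$ entries, and constants $C$ depend only on $\delta$ and $\Lambda$.

\begin{proposition}\label{prop:kr}
Given $\Lambda\ge1$ and $\theta\in(0,\frac12]$, there is $\sigma\in(0,\theta)$ such that the following holds for all large $n$. Fix $\alpha>0$, vectors $m,u\in\R^p$, decreasing curves $\Gamma_1,\dots,\Gamma_n$ and numbers $\gamma,\kappa\in[1/\Lambda,\Lambda]$. Fix a $1$-Lipschitz function $F$ on $\R^{p+n}$, with standard Gaussian mean $\bar F$. Then with probability at least $1-e^{-\theta^2n/10}$, either $\|G\|>K_0$, or every $(h,s,r,v)$ such that
\begin{enumerate}
\item[(i)] $s+u\in\alpha\,\partial\|m+h\|_1$, and $(v_i,r_i)\in\Gamma_i$ for all $i$,
\item[(ii)] $\|h\|^2$, $\|r\|^2$, $\|m+h\|_0$ and $\ip sh$ are within $\sigma n$ of $n$, $n$, $\gamma\kappa n$ and $(\kappa-\gamma)n$,
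\item[(iii)] $\|s-G^\top r\|\le\sigma^2\sqrt n$ and $\|Gh-v\|\le\sigma^2\sqrt n$,
\end{enumerate}
obeys $|F(s+\gamma h,\,v-\kappa r)-\bar F|\le\theta\sqrt n$.
\end{proposition}

\begin{proof}
We use Minty's theorem \cite{Minty}: adding a positive multiple of the identity to a maximal monotone operator makes it a bijection with Lipschitz inverse.

\emph{Step 1: coordinates.} The quadruples obeying (i) are Lipschitz functions of
\[
\mathsf x=(w,z)=(s+\gamma h,\ v-\kappa r),
\]
which ranges over all of $\R^{p+n}$. With $\mu=u+\gamma m$, we have $s+u=[w+\mu]_\alpha$. The support of $m+h$ is $\mathcal D=\{j:|w_j+\mu_j|>\alpha\}$, and we put $D=|\mathcal D|$. Almost everywhere,
\[
\frac{\partial s_j}{\partial w_j}=1_{j\notin\mathcal D},\qquad\frac{\partial h_j}{\partial w_j}=\frac{1_{j\in\mathcal D}}\gamma,\qquad\frac{\partial v_i}{\partial z_i}=1-t_i,\qquad\frac{\partial r_i}{\partial z_i}=-\frac{t_i}\kappa,
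\]
with $t_i\in[0,1]$.

Put $\cM(\mathsf x)=(s-G^\top r,\ Gh-v)$. As a function of $(h,r)$, this is a maximal monotone operator plus a skew linear map, and so it is maximal monotone. Let $J(\mathsf x)$ be the absolute Jacobian determinant of $\mathsf x\mapsto\cM(\mathsf x)+\sqrt\sigma\,(h,r)$.

If $\|G\|\le K_0$, then (ii) and (iii) imply
\begin{equation}\label{eq:apriori}
\|s\|+\|v\|\le C\sqrt n,\qquad|\ip sh-\ip vr|\le C\sigma n .
\end{equation}
Let $\Omega$ be the deterministic set of $\mathsf x$ that obey (ii), \eqref{eq:apriori} and $|F(\mathsf x)-\bar F|>\theta\sqrt n$. Let $\Omega^+$ be its open $C_1\sqrt{\sigma n}$-neighborhood, where $C_1$ is fixed in Step 2. With $\phi_\sigma$ the density of $\mathcal N(0,\sigma^2I_{p+n})$, define
\[
N=1_{\|G\|\le K_0}\int_{\Omega^+}\phi_\sigma(\cM(\mathsf x))\,J(\mathsf x)\dd\mathsf x .
\]

\emph{Step 2: a violation makes $N$ large.} Suppose that $\|G\|\le K_0$ and that some $\mathsf x_0\in\Omega$ obeys (iii). The map
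\[
\mathsf x\mapsto\mathsf y=\cM(\mathsf x)+\sqrt\sigma\,(h-h_0,\ r-r_0)
\]
is a Lipschitz bijection of $\R^{p+n}$ with Jacobian $J$. The vectors $\cM(\mathsf x)-\cM(\mathsf x_0)$ and $\sqrt\sigma(h-h_0,r-r_0)$ have a nonnegative inner product, and their sum is $\mathsf y-\cM(\mathsf x_0)$. So each has norm at most $\|\mathsf y\|+\|\cM(\mathsf x_0)\|$.

Let $\|\mathsf y\|\le2\sigma\sqrt{p+n}$. Then $(h,r)$, and hence $(s,v)$, is within $C\sqrt{\sigma n}$ of its value at $\mathsf x_0$. So $\mathsf x\in\Omega^+$ for a suitable $C_1$. Also $\|\cM(\mathsf x)\|\le\|\mathsf y\|+3\sigma^2\sqrt n$, which gives $\phi_\sigma(\cM(\mathsf x))\ge e^{-C\sigma n}\phi_\sigma(\mathsf y)$. Changing variables yields
\begin{equation}\label{eq:low}
N\ge\tfrac12e^{-C\sigma n}.
\end{equation}

\emph{Step 3: the determinant.} Fix $\mathsf x\in\Omega^+$. The principal minor of $\left(\begin{smallmatrix}0&G^\top\\-G&0\end{smallmatrix}\right)$ indexed by $H\subset[p]$ and $I\subset[n]$ equals $\det(G_{I,H})^2$ if $|I|=|H|$, and vanishes otherwise. Expanding $J$ in these minors gives
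\[
J=\sum_{H\subset\mathcal D,\ |I|=|H|}\Big(\frac{\sqrt\sigma}\gamma\Big)^{D-|H|}\frac{\det(G_{I,H})^2}{(\gamma\kappa)^{|H|}}\ \prod_{i\in I}t_i\ \prod_{i\notin I}\Big(1-t_i+\frac{\sqrt\sigma\,t_i}\kappa\Big).
\]
Now $\cM(\mathsf x)$ depends on $G$ only through its orthogonal projection $G_\parallel$ onto the space of matrices $ra^\top+a'h^\top$. This space has dimension $p+n-1$, and its members have rank at most two. So for fixed $G-G_\parallel$, each $\det(G_{I,H})$ is a polynomial of degree at most two in $G_\parallel$.

Any such polynomial $f$ of a standard Gaussian vector $g\in\R^d$ obeys $f(g)^2\le(1+d+\|g\|^4)\E f^2$. This follows from Cauchy--Schwarz in the Hermite basis. The event $\|G\|\le K_0$ implies $\|G_\parallel\|_F^2\le2K_0^2$. For such $G_\parallel$ and $|I|=|H|=l$, we get
\[
\E[\det(G_{I,H})^2\mid G_\parallel]\le Cn^2\,\E\det(G_{I,H})^2=Cn^2\,l!/n^l .
\]
The products over $i$ in the expansion of $J$ sum to at most $(1+\sqrt\sigma/\kappa)^n$. Substituting $j=D-l$,
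\begin{equation}\label{eq:det}
\E[J\mid G_\parallel]\le Cn^2e^{\sqrt\sigma n/\kappa}\frac{D!}{(\gamma\kappa n)^D}\sum_{j=0}^D\frac{(\sqrt\sigma\kappa n)^j}{j!}\le e^{C\sqrt\sigma n}\frac{D!}{(\gamma\kappa n)^D}.
\end{equation}

\emph{Step 4: the density.} The number $\E\phi_\sigma(\cM(\mathsf x))$ is the density at $(s,v)$ of $(G^\top r+\sigma\xi_1,\ Gh+\sigma\xi_2)$, where $\xi_1,\xi_2$ are independent standard Gaussians. Let $Q$ project onto $r^\perp$. The vectors $G^\top r+\sigma\xi_1$ and $Q(Gh+\sigma\xi_2)$ are independent and isotropic, with variances $1+O(\sqrt\sigma)$. The one remaining coordinate has conditional density at most $1/\sigma$.

On $\Omega^+$, condition (ii) and \eqref{eq:apriori} give $\ip wh=\kappa n$ and $\ip zr=-\gamma n$, up to $O(\sqrt\sigma n)$. To the same accuracy,
\[
\|s\|^2=\|w-\gamma h\|^2=\|w\|^2-2\gamma\kappa n+\gamma^2n,\qquad\|Qv\|^2=\|Qz\|^2=\|z\|^2-\gamma^2n .
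\]
Therefore, with $\phi_1$ the standard Gaussian density,
\begin{equation}\label{eq:dens}
\E\phi_\sigma(\cM(\mathsf x))\le e^{C\sqrt\sigma n}\,e^{\gamma\kappa n}\,\phi_1(\mathsf x).
\end{equation}

\emph{Step 5: integration.} Let $\beta>0$ be small, and let $\sigma$ be small compared with $\beta^2$ and $\theta^2$. Split $\Omega^+$ in two.

Where $|D-\gamma\kappa n|\le3\beta n$, Stirling's formula gives $D!/(\gamma\kappa n)^D\le e^{-\gamma\kappa n+C\beta n}$. This cancels the factor $e^{\gamma\kappa n}$ in \eqref{eq:dens}. On $\Omega^+$ we have $|F-\bar F|>\theta\sqrt n/2$, so by Gaussian concentration this part has Gaussian measure at most $2e^{-\theta^2n/8}$.

On the rest of $\Omega^+$, use $D!/(\gamma\kappa n)^D\le C^n$. Here $D$ differs by at least $2\beta n$ from its value at a point of $\Omega$ within distance $C_1\sqrt{\sigma n}$. At most $C_1^2\sqrt\sigma\,n\le\beta n$ coordinates of $w$ differ by more than $\sigma^{1/4}$ between the two points. So at least $\beta n$ coordinates of $w+\mu$ lie within $\sigma^{1/4}$ of $\pm\alpha$. This has Gaussian measure at most $2^p(2\sigma^{1/4})^{\beta n}$.

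By \eqref{eq:det}, \eqref{eq:dens} and Fubini's theorem,
\[
\E N\le2e^{C\beta n-\theta^2n/8}+C^n(2\sigma^{1/4})^{\beta n}.
\]
Choose $\beta$ and then $\sigma$ small enough. Markov's inequality and \eqref{eq:low} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:seq}}\label{app:seq}

Take the labels from Lemma~\ref{lem:label}, and $U,Z,G$ from Lemma~\ref{lem:couple}. Apply Lemma~\ref{lem:center} to this $U$. We work on the intersection of the three overwhelming events and consider any normalized triple. Write $a\approx a'$ when $\|a-a'\|\le C\iota\sqrt n/\zeta$.

\paragraph{Reduction to Proposition~\ref{prop:kr}.} By Lemma~\ref{lem:center}, there is $\nu>0$ such that $h^\circ=(b-b^0)/\nu$ obeys $\|P_\perp h^\circ\|=\sqrt n$ and $\|h^\circ\|\le\sqrt n/\zeta$. By Lemma~\ref{lem:couple},
\[
Xh^\circ\approx Zh^\circ+GP_\perp h^\circ,\qquad X^\top r\approx G^\top r+(Z^\top r-P_UG^\top r).
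\]
From a fixed $\iota\sqrt n$-net of a ball in $U$, which has bounded size, choose
\[
u_1\approx P_Uh^\circ,\qquad u\approx Z^\top r-P_UG^\top r .
\]
Note that $\|u\|\le C\sqrt n$.

Let $\bar m$ be $b^0/\nu$, clipped at $\pm2\sqrt n/\zeta$ and then rounded toward zero to $\iota\Z$. Each coordinate is monotone in $\nu$, so $\bar m$ takes only polynomially many values as $\nu$ varies. Put $\bar h_j=b_j/\nu-\bar m_j$ if coordinate $j$ was not clipped, and $\bar h_j=h^\circ_j$ if it was. Then $\|\bar h-h^\circ\|_\infty\le\iota$. Since $|h_j^\circ|\le\sqrt n/\zeta$, the vector $\bar m+\bar h$ has exactly the same signs and support as $b$.

Let $(v_i^\circ,r_i')\in\Gamma_i$ be the points from Lemma~\ref{lem:label}, and set
\[
m=\bar m+u_1,\qquad h=\bar h-u_1,\qquad s'=s-u,\qquad v=v^\circ-Zu_1 .
\]
Translate each $\Gamma_i$ horizontally by $-(Zu_1)_i$. Then $(h,s',r',v)$ obeys (i) of Proposition~\ref{prop:kr}, and
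\[
h\approx P_\perp h^\circ,\qquad r'\approx r,\qquad s'\approx G^\top r',\qquad v\approx Gh .
\]
So (iii) holds when $\iota$ is small.

We have $\|m+h\|_0=V+T\in[\eta p,n]$ and $|\ip{s'}h|\le Cn$. Hence the equations
\[
\gamma\kappa=(V+T)/n,\qquad\kappa-\gamma=\ip{s'}h/n
\]
have a solution in $[1/\Lambda,\Lambda]^2$, with $\Lambda$ depending only on $\delta$ and $\eta$. Rounding it to a fine fixed grid gives (ii).

Put $\mu=u+\gamma m$, which vanishes off $S$. Let $\chi_-$ and $\chi_+$ be $\theta^{-1/2}$-Lipschitz functions with values in $[0,1]$ such that $\chi_-(t)\le1_{|t|>\alpha}\le\chi_+(t)$, with equality when $||t|-\alpha|>\sqrt\theta$. We use the following $1$-Lipschitz functions of $(w,z)$, for $H\in\{S,S^c\}$:
\[
\sqrt{\theta/p}\sum_{j\in H}\chi_\pm(w_j+\mu_j),\qquad\|w-[w+\mu]_\alpha\|,\qquad\frac{\ip wu}{\|u\|},\qquad\|z-Zu/\gamma\| .
\]
The third is omitted if $u=0$.

The data $(m,u,\Gamma_1,\dots,\Gamma_n,\gamma,\kappa)$ range over a family of size at most $n^{2}e^{\theta^2n/20}$ times a constant. This family is determined by $Z$ and the labels, which are independent of $G$. Apply Proposition~\ref{prop:kr} conditionally and take a union bound. Overwhelmingly, for every normalized triple, all the functions above are within $\theta\sqrt n$ of their Gaussian means at
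\[
(w,z)=(s'+\gamma h,\ v-\kappa r').
\]

\paragraph{The counts.} Since $w+\mu=s+\gamma(m+h)$, we have $[w+\mu]_\alpha=s$, and $b_j\ne0$ exactly when $|w_j+\mu_j|>\alpha$. The functions $\chi_\pm$ therefore give
\[
V=(p-k)\pi_0(\alpha)+O(\sqrt\theta\,p),\qquad T=\sum_{j\in S}\pi(\mu_j,\alpha)+O(\sqrt\theta\,p).
\]

\paragraph{The risk.} Put $\mathcal Q=\gamma^2n+\|u\|^2$, which lies between $n/C$ and $Cn$. We have $w-[w+\mu]_\alpha=\gamma h-u$. Also $\ip hu=O(\theta n)$, because $P_Uh\approx0$. So $\|w-[w+\mu]_\alpha\|^2=\mathcal Q+O(\theta n)$. A $1$-Lipschitz function of a standard Gaussian vector has variance at most one, and hence
\[
\sum_jR(\mu_j,\alpha)\le\mathcal Q+O(\theta n).
\]
To bound $\mathcal Q$, consider $a=Zu-\gamma z\in\R^n$. The last test function and $\|Z\|\le1+\iota$ give $\|a\|^2\le\mathcal Q+O(\theta n)$. By (ii) and (iii), $\ip z{r'}=-\gamma n+O(\theta n)$. Moreover,
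\[
Z^\top r'\approx u+P_UG^\top r'\approx u+P_Us'\approx u+P_Uw,
\]
and $\ip uw=O(\theta n)$ by the third test function. Thus $\ip a{r'}=\mathcal Q+O(\theta n)$. The Cauchy--Schwarz inequality, with $\|r'\|^2\le(1+\sigma)n$, now gives $\mathcal Q\le n+O(\theta n)$.

Taking $\theta$ small proves \eqref{eq:seq}. By construction, $|\alpha-\lambda\sqrt n/\|r\||\le(A+1)\iota$. A union bound over the values of $\alpha$, and in case (b) over the intervals for $\|r\|$, gives the stated probabilities.\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The next lemma is the chord inequality implied by \cite[Lemma C.1]{SBC}. We include a short direct proof.

\begin{lemma}\label{lem:chord}
For all $\mu\in\R$ and $\alpha>0$, we have $R(\mu,\alpha)\ge R_0(\alpha)+B(\alpha)\big(\pi(\mu,\alpha)-\pi_0(\alpha)\big)$.
\end{lemma}

\begin{proof}
Write $\pi=\pi(\mu,\alpha)$. Gaussian integration by parts gives $\E W[\mu+W]_\alpha=1-\pi$. Hence
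\[
R(\mu,\alpha)=1-2(1-\pi)+\alpha^2\pi+(1-\pi)\,\E\big[(\mu+W)^2\,\big|\,|\mu+W|\le\alpha\big].
\]
The density of $|\mu+W|$ relative to that of $|W|$ is proportional to $\cosh(\mu t)$, which is nondecreasing in $t\ge0$. So the conditional moment is smallest at $\mu=0$. Replacing it by that value gives an affine function of $\pi$ with slope $B(\alpha)$, which is exact at $\mu=0$.
\end{proof}

\paragraph{Parts (a) and (b).} We claim that the conclusion of Theorem~\ref{thm:seq}, with a small enough $\eta'$ in place of $\eta$, implies both \eqref{eq:main} and $\TPP\le u^\star+\eta$, once $c$ is small. If not, there is a sequence of violations with $\eta'\to0$, $p\to\infty$, $n/p\to\delta$ and $k/p\to\epsilon$. Pass to a subsequence along which $\TPP\to u$. If $u=0$ there is no violation, because $q^\star$ is continuous and vanishes at zero. So $u>0$, and \eqref{eq:seq} eventually applies.

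Put $\bar u=k^{-1}\sum_{j\in S}\pi(\mu_j,\alpha)$. Then $\bar u\to u$ and $\bar u\ge\pi_0(\alpha)$. Lemma~\ref{lem:chord} gives
\[
pR_0(\alpha)+kB(\alpha)\big(\bar u-\pi_0(\alpha)\big)\le n+\eta'p .
\]
Since $B(\alpha)\ge1+\alpha^2$, the values of $\alpha$ stay bounded. Pass to a limit, again called $\alpha$, and write $\pi_0=\pi_0(\alpha)$. Using $V+T\le n$, we obtain
\begin{equation}\label{eq:limit}
R_0(\alpha)+\epsilon B(\alpha)(u-\pi_0)\le\delta,\qquad u\ge\pi_0,\qquad\epsilon u+(1-\epsilon)\pi_0\le\delta .
\end{equation}

We check that $u\le u^\star$. Only the case $\delta<1$ and $\epsilon>\epsilon^\star$ needs proof, and there $\pi_0\le\delta<1$. Put $x=\epsilon(u-\pi_0)/(1-\pi_0)$. The first inequality in \eqref{eq:limit} reads $(1-x)R_0(\alpha)+x(1+\alpha^2)\le\delta$, so $x\le\epsilon^\star$. The last reads $(1-\pi_0)(1-x)\ge1-\delta$. Therefore
\[
1-u=(1-\pi_0)\Big(1-\frac x\epsilon\Big)\ge\frac{(1-\delta)(\epsilon-x)}{\epsilon(1-x)}\ge1-u^\star .
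\]

Finally, the left side of \eqref{eq:root} is at most $\delta$ at $t=\alpha$ and tends to infinity with $t$. So $t^\star(u)\ge\alpha$, and
\[
\FDP\to\frac{(1-\epsilon)\pi_0(\alpha)}{(1-\epsilon)\pi_0(\alpha)+\epsilon u}\ge q^\star(u).
\]
This contradicts the violation and proves the claim.

\paragraph{Part (c).} If $b=0$, then \eqref{eq:main} is trivial. Otherwise $\|r\|\ge\lambda/K_0$. For a constant $K_1$, part (b) covers the solutions with $\|r\|\le K_1\lambda\sqrt n$. It remains to treat larger $\|r\|$.

All solutions at a given $\lambda$ share the same $r$. Indeed, for two solutions the terms $(r_i-r_i')\,x_i^\top(b-b')$ are nonpositive, while \eqref{eq:kkt} makes their sum nonnegative. So each term vanishes, and differentiability gives $r_i=r_i'$.

For $H\subset S^c$ of size $\lceil\eta p/2\rceil$, let $r^H$ be this vector for the problem with the columns in $H$ deleted. It is independent of $X_H$. If a solution of the full problem has $b_H=0$, then $r=r^H$ and $\|X_H^\top r^H\|_\infty\le\lambda$. Given $r^H$ with $\|r^H\|>K_1\lambda\sqrt n$, the latter event has probability at most $K_1^{-|H|}$. For large $K_1$, the sum over the at most $2^p$ sets $H$ is below $e^{-p}$.

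Outside this event, a solution with $\|r\|>K_1\lambda\sqrt n$ leaves fewer than $\eta p/2$ nulls unselected. Then $\FDP\ge V/p\ge1-\epsilon-\eta\ge q^\star(\TPP)-\eta$. Decreasing $c$ finishes the proof.\qed

\section{Proof of Proposition \ref{prop:counter}}

Let $\beta$ be the indicator vector of $S$. The response is $y=(y^0,\omega^{1},\omega^{2},\dots)$, where $y^0=x^\top\beta$ and the marks $\omega^{m}$ are i.i.d.\ uniform on $[\frac12,\frac32]$, independent of $x$.

Define intervals $I_m=[e^{-m}c_m,\,c_m]$ by $c_1=1$ and $c_{m+1}=e^{-m-10}c_m$. Let $w(t)=\omega^m$ on $I_m$ and $w(t)=\omega^1$ for $t>1$, and let $w$ be affine in $\log t$ on the gaps. Put
\[
\ell(y,t)=\int_0^{|y^0-t|}t'\,w(t')\dd t' .
\]
Since $|tw'(t)|\le\frac1{10}$, the slopes of $tw(t)$ lie in $[0.4,1.6]$, as required.

We first find good weights. The convex set $\{X^\top\operatorname{diag}(\xi)X\beta:\|\xi\|_\infty\le\frac14\}$ has support function $\frac14\sum_i|x_i^\top\beta|\,|x_i^\top a|$ in the unit direction $a$. We have $\P(|W|\ge\frac13)>0.73$. By the Vapnik--Chervonenkis inequality, if $\delta$ is large, then with probability tending to one, every unit vector $a$ has $|x_i^\top a|\ge1/(3\sqrt n)$ for at least $2n/3$ rows. Applying this to $a$ and to $\beta/\|\beta\|$ shows that the set contains the ball of radius $\|\beta\|/108$.

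For large $\delta$ we also have $\|X^\top X-I\|\le1/108$ with probability tending to one. Hence there is a diagonal matrix $\Omega_0$, with entries in $[\frac34,\frac54]$, such that
\[
X^\top\Omega_0X\beta=\beta .
\]
For positive diagonal $\Omega$, let $g$ be supported on $S$ with $g_S=(X_S^\top\Omega X_S)^{-1}\beta_S$. At $\Omega=\Omega_0$ we have $g=\beta$. Almost surely no entry of $X\beta$ vanishes. By continuity, there are a neighborhood of $\Omega_0$ and a number $N$, both determined by $X$, such that throughout the neighborhood
\[
\|X_{S^c}^\top\Omega Xg\|_\infty<1,\qquad\|g\|_\infty\le N,\qquad1/N\le|(Xg)_i|\le N\ \text{ for all } i.
\]
Almost surely, $\Omega=\operatorname{diag}(\omega_1^m,\dots,\omega_n^m)$ falls in this neighborhood for infinitely many $m$. Take such an $m$, large, and put $\lambda=e^{-m/2}c_m$ and $b=\beta-\lambda g$. Then $b$ is positive on $S$ and zero elsewhere. Each residual $\lambda(Xg)_i$ has its magnitude in $I_m$, so $r=\lambda\Omega Xg$. Thus $X_S^\top r=\lambda\beta_S$ and $\|X_{S^c}^\top r\|_\infty<\lambda$, which is \eqref{eq:kkt}. The objective is strictly convex, so $b$ is the unique minimizer, and its support is exactly $S$.\qed

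\end{document}
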